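\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of almost positive curvature on $Sp(3)/Sp(1)^2$ and its circle quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We give a short proof of DeVito's theorem that $Sp(3)/Sp(1)^2$ and two of its circle quotients admit metrics of almost positive curvature. A zero-curvature plane produces an eigenvector equation for a sparse $3\times 3$ matrix, and taking absolute values in this equation completes the argument. The same equation also recovers the failure of almost positivity for the analogous metrics on $Sp(n+1)/Sp(n-1)Sp(1)$, $n\geq 3$.
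\end{abstract}

\section{Introduction}

Non-negative sectional curvature passes from a compact Lie group to each of its free isometric quotients, but the quotients usually retain some planes of curvature zero. It is then natural to ask how small the set of points carrying such planes can be made. A non-negatively curved manifold is \textit{quasi-positively curved} if some point carries no zero-curvature plane, and \textit{almost positively curved} if the points carrying none form an open dense set. Constructions of such metrics can be found in \cite{GM,PW,Wi,Ta1,EK,DW,GL}.

For $n\geq 2$, let
$$U=\{\diag(A,1,q): A\in Sp(n-1),\ q\in Sp(1)\}\quad\text{and}\quad M_n=Sp(n+1)/U.$$
The unit quaternions $z$ act on $M_n$ in two ways: by right multiplication by $\diag(I,z,1)$ and by left multiplication by $\diag(z,\dots,z)$. Wilking \cite{Wi} found almost positively curved metrics on both quotients, and Tapp \cite{Ta1} proved that $M_n$ itself is quasi-positively curved. Restricting the two actions to $z\in S^1$ when $n=2$, one obtains
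$$Q_2=Sp(3)/Sp(1)^2S^1\quad\text{and}\quad R_2=\Delta S^1\backslash Sp(3)/Sp(1)^2.$$
Our purpose is to give a simpler proof of the main theorem of \cite{De}.

\begin{theorem}[DeVito]\label{main}
Each of $M_2=Sp(3)/Sp(1)^2$, $Q_2$, and $R_2$ carries a Riemannian metric of almost positive curvature.
\end{theorem}

In fact, we show that $M_2$ is positively curved at $gU$ whenever the last row of $g$ satisfies
\begin{equation}\label{good}
g_{32}\neq 0\quad\text{and}\quad |g_{31}|\neq |g_{33}|.
\end{equation}
Our method also shows that this condition is sharp, and it recovers the second theorem of \cite{De}.

\begin{theorem}\label{main2}
For the metrics of Section \ref{metrics}, every point of $M_2$ at which \eqref{good} fails has a zero-curvature plane. For $n\geq 3$, these metrics on $M_n$ are not almost positively curved.
\end{theorem}

The proof of Theorem \ref{main} in \cite{De} first shows that $M_2$ has an isometric action of cohomogeneity two. It then finds a disk in $SO(3)$ meeting every orbit, parametrizes the disk by two angles, computes the adjoint action along it, and solves the resulting trigonometric equations. A separate lemma establishes positive curvature of the normal homogeneous sphere $Sp(n)/Sp(n-1)$.

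We need none of these steps. At an arbitrary point $gU$, a zero-curvature plane forces $g^{-1}e_3$ to be an eigenvector of a non-zero matrix of the form
\begin{equation}\label{shape}
\begin{bmatrix}0&0&c\\ 0&b&0\\ -\overline{c}&0&0\end{bmatrix},
\end{equation}
and a comparison of absolute values shows that this is incompatible with \eqref{good}. The only geometric facts we use for Theorem \ref{main} are O'Neill's inequality and the curvature formula for a bi-invariant metric.

Several ingredients are due to others. The metrics are those used in \cite{De}; they come from Wilking's construction \cite{Wi}, which builds on Cheeger deformations \cite{Ch}. Their description as a single quotient of a product of three groups is due to Tapp \cite[Section 7]{Ta1}, and Proposition \ref{criterion} is a variant of \cite[Lemma 4.4]{Ta1}. The shape \eqref{shape} of the commuting matrices appears, after preliminary reductions, in \cite[Section 3]{De}. Gao and Liu \cite[Section 4]{GL} use the computation in Lemma \ref{rankone}, together with an eigenvector form of the zero-curvature condition, for different metrics on finite quotients of flag manifolds. Our contribution is to observe that on $M_2$ the eigenvector equation settles the problem directly at every point.

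The paper is organized as follows. Section \ref{geo} constructs the metrics and characterizes the points with zero-curvature planes. Theorem \ref{main} is proved in Section \ref{low}. Section \ref{high}, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{main2}.

\section{The metrics and their zero-curvature planes}\label{geo}

\subsection{Background}

A compact Lie group with a bi-invariant metric has $\sec(X,Y)=\frac14|[X,Y]|^2$ for orthonormal $X,Y$. If a compact group acts freely and isometrically on a Riemannian manifold, the quotient has a unique metric making the projection a Riemannian submersion. By O'Neill's inequality \cite{On}, the curvature of a plane in the quotient is at least that of any of its horizontal lifts.

Matrices act on the left of the right $\HH$-vector space $\HH^{n+1}$, whose standard basis is $e_1,\dots,e_{n+1}$. A star denotes conjugate transpose. We call $v\neq 0$ an \textit{eigenvector} of $Z$ if $Zv=v\lambda$ for some $\lambda\in\HH$.

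Let $G=Sp(n+1)$ and let $K=Sp(n)\times Sp(1)$ be the block diagonal subgroup, so that $U\subseteq K\subseteq G$. Denote the Lie algebras by $\fu\subseteq\fk\subseteq\fg$. We use the $Ad_G$-invariant inner product $\langle X,Y\rangle=-\operatorname{Re}\operatorname{Tr}(XY)$ on $\fg$, and write $X_\fk$ for the orthogonal projection of $X$ to $\fk$, that is, its block diagonal part. Since the matrices in $\fg$ are skew-Hermitian, $\fk$ consists exactly of those having $e_{n+1}$ as an eigenvector.

\begin{lemma}\label{rankone}
Suppose $X,Y\in\fg$ are linearly independent and commute. Then $[X_\fk,Y_\fk]=0$ iff $\operatorname{span}\{X,Y\}$ contains a non-zero element of $\fk$.
\end{lemma}

\begin{proof}
Let $x,y\in\HH^n$ be the upper right blocks of $X$ and $Y$. We must show that $[X_\fk,Y_\fk]=0$ iff $x$ and $y$ are dependent over $\R$. The block diagonal part of the equation $[X,Y]=0$ reads
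$$[X_\fk,Y_\fk]=\diag(xy^*-yx^*,\ x^*y-y^*x).$$
The right side vanishes if $x$ and $y$ are dependent over $\R$. Conversely, if it vanishes, then $y^*x$ is real by the second block, and applying the first block to $x$ gives $y|x|^2=x(y^*x)$. So either $x=0$ or $y\in\R x$.
\end{proof}

\subsection{The metrics on \texorpdfstring{$M_n$}{Mn}}\label{metrics}

Fix $t>0$ and give $K\times G\times K$ the bi-invariant metric $t\langle\cdot,\cdot\rangle+\langle\cdot,\cdot\rangle+t\langle\cdot,\cdot\rangle$. The fibers of
$$\pi:K\times G\times K\rightarrow M_n,\qquad \pi(k_1,g,k_2)=k_1gk_2U,$$
are the orbits of the free isometric action of $K\times K\times U$ given by
$$(h_1,h_2,u)\ast(k_1,g,k_2)=(k_1h_1^{-1},\ h_1gh_2^{-1},\ h_2k_2u^{-1}).$$
We give $M_n$ the submersion metric, which is non-negatively curved.

Left multiplication by $\diag(z,\dots,z)$ on the first factor and right multiplication by $\diag(I,z,1)$ on the third are isometries commuting with $\ast$. Hence both circle actions on $M_n$ are isometric. The right action is free because its circle meets $U$ trivially. The left action is free because $g^{-1}\diag(z,\dots,z)g\in U$ implies $z(ge_n)=ge_n$, so that $z=1$.

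\begin{proposition}\label{criterion}
If there is a zero-curvature plane at $gU$, then $\fu^\bot$ contains a two-dimensional abelian subalgebra $\fa$ such that
\begin{itemize}
\item[(A)] some non-zero $X\in\fa$ lies in $\fk$, and
\item[(B)] some non-zero $Z\in\fa$ has $g^{-1}e_{n+1}$ as an eigenvector.
\end{itemize}
\end{proposition}

\begin{proof}
After left translation to the identity, the vertical space of $\pi$ at $(I,g,I)$ consists of the vectors
$$(-A,\ Ad_{g^{-1}}A-B,\ B-C),\qquad A,B\in\fk,\ C\in\fu.$$
Taking inner products with the $A$, $B$, and $C$ terms separately, we see that the horizontal vectors are
$$\widehat{X}=\big(t^{-1}(Ad_gX)_\fk,\ X,\ t^{-1}X_\fk\big),\qquad X\in\fu^\bot.$$
The plane spanned by $\widehat{X}$ and $\widehat{Y}$ therefore has zero curvature iff
$$[X,Y]=0,\qquad [X_\fk,Y_\fk]=0,\qquad [(Ad_gX)_\fk,(Ad_gY)_\fk]=0.$$
By Lemma \ref{rankone}, this holds iff $\fa=\operatorname{span}\{X,Y\}$ is abelian and each of $\fa$ and $Ad_g\fa$ contains a non-zero element of $\fk$. Moreover, $Ad_gZ\in\fk$ iff $g^{-1}e_{n+1}$ is an eigenvector of $Z$. Thus the horizontal zero-curvature planes at $(I,g,I)$ correspond exactly to the subalgebras $\fa$ in the statement. By O'Neill's inequality, a zero-curvature plane at $gU$ lifts to such a plane.
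\end{proof}

\section{Almost positive curvature when \texorpdfstring{$n=2$}{n=2}}\label{low}

In this section $n=2$, so $\fu^\bot$ consists of the matrices in $\mathfrak{sp}(3)$ whose $(1,1)$ and $(3,3)$ entries vanish.

\begin{lemma}\label{sparse}
If a two-dimensional abelian subalgebra $\fa\subseteq\fu^\bot$ satisfies (A), then every element of $\fa$ has the form \eqref{shape}.
\end{lemma}

\begin{proof}
By (A), $\fa$ has a basis
$$X=\begin{bmatrix}0&a&0\\ -\overline{a}&b&0\\ 0&0&0\end{bmatrix},\qquad
Y=\begin{bmatrix}0&a'&c\\ -\overline{a'}&b'&d\\ -\overline{c}&-\overline{d}&0\end{bmatrix}.$$
The $(1,1)$, $(1,2)$, $(1,3)$, and $(2,3)$ entries of $XY=YX$ give
$$a\overline{a'}=a'\overline{a},\qquad ab'=a'b,\qquad ad=0,\qquad bd=\overline{a}c.$$
Suppose $a\neq 0$. The first equation says that $a'\overline{a}$ is real, so after subtracting a real multiple of $X$ from $Y$ we may assume $a'=0$. The other three equations then give $b'=d=c=0$. Thus $Y=0$, a contradiction.

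Hence $a=0$ and $b\neq 0$. The second and fourth equations now give $a'=d=0$, so both $X$ and $Y$ have the form \eqref{shape}.
\end{proof}

\begin{proposition}\label{positive}
If $g$ satisfies \eqref{good}, then every $2$-plane at $gU\in M_2$ has positive curvature.
\end{proposition}

\begin{proof}
The entries of $v=g^{-1}e_3$ are $v_j=\overline{g_{3j}}$, so $v_2\neq 0$ and $|v_1|\neq|v_3|$. If there is a zero-curvature plane at $gU$, then Proposition \ref{criterion} and Lemma \ref{sparse} provide a non-zero matrix $Z$ of the form \eqref{shape} with $Zv=v\lambda$. Taking absolute values in the three rows, we get
$$|c||v_3|=|\lambda||v_1|,\qquad |b||v_2|=|\lambda||v_2|,\qquad |c||v_1|=|\lambda||v_3|.$$
Subtracting the first equation from the third yields
$$(|c|+|\lambda|)(|v_1|-|v_3|)=0,$$
so $c=\lambda=0$. The second equation then gives $b=0$, contradicting $Z\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
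The conditions $v_2\neq 0$ and $|v_1|\neq|v_3|$ define a dense subset of $S^{11}$, and the map $g\mapsto g^{-1}e_3$ from $Sp(3)$ to $S^{11}$ is open. So \eqref{good} holds on a dense subset of $Sp(3)$. By Proposition \ref{positive}, its image in $M_2$ is a dense set of points of positive curvature. Give $Q_2$ and $R_2$ the submersion metrics from $M_2$. By O'Neill's inequality, this dense set projects to dense sets of points of positive curvature in $Q_2$ and $R_2$. Finally, in any Riemannian manifold the points of positive curvature form an open set.
\end{proof}

\section{Points with zero-curvature planes}\label{high}

We return to arbitrary $n\geq 2$. For a Riemannian submersion from a compact Lie group with a bi-invariant metric, every horizontal zero-curvature plane projects to a zero-curvature plane \cite[Theorem 1.1]{Ta2}; the biquotient case is already in \cite{Wi}. The proof of Proposition \ref{criterion} therefore establishes its converse as well. So we can produce zero-curvature planes by solving the eigenvector equation.

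\begin{proposition}\label{zero}
Write $v=g^{-1}e_{n+1}=(w,r,s)\in\HH^{n-1}\oplus\HH\oplus\HH$. There is a zero-curvature plane at $gU$ if $r=0$, if $|w|=|s|$, or if $n\geq 3$ and $|w|>|s|$.
\end{proposition}

\begin{proof}
For $a,c\in\HH^{n-1}$ and $b\in\operatorname{Im}\HH$, consider the elements
$$X=\begin{bmatrix}0&a&0\\ -a^*&b&0\\ 0&0&0\end{bmatrix},\qquad
Y=\begin{bmatrix}0&0&c\\ 0&0&0\\ -c^*&0&0\end{bmatrix}$$
of $\fu^\bot$. If $c^*a=0$, then $XY=YX=0$. If also $X$ and $Y$ are non-zero, they span a two-dimensional abelian subalgebra satisfying (A). It remains to arrange (B). When $r=0$, take $a=0$, $b=i$, and any $c\neq 0$; then $Xv=0$.

Now assume $r\neq 0$. As $c$ ranges over the unit vectors of $\HH^{n-1}$, the quaternion $c^*w$ takes every value of norm $|w|$, and for $n\geq 3$ it also takes every value of smaller norm. So we may choose a unit vector $c$ with $c^*w=-si$. Put
$$a=(wi-cs)r^{-1},\qquad b=(ri+a^*w)r^{-1}.$$
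Then $c^*a=(-si^2-s)r^{-1}=0$ and
$$(X+Y)v=(ar+cs,\ -a^*w+br,\ -c^*w)=vi.$$
Apart from its entry $b$, the matrix $X+Y$ is skew-Hermitian, so
$$|r|^2\operatorname{Re}b=\operatorname{Re}\big(v^*(X+Y)v\big)=\operatorname{Re}i=0.$$
Thus $b\in\operatorname{Im}\HH$, as required. Finally, $X\neq 0$, since $a=0$ implies $b=rir^{-1}\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $n=2$, condition \eqref{good} fails exactly when $r=0$ or $|w|=|s|$. For $n\geq 3$, the inequality $|w|>|s|$ defines a non-empty open subset of $M_n$. In both cases, Proposition \ref{zero} supplies a zero-curvature plane at each of these points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} J.~Cheeger. Some examples of manifolds of nonnegative curvature. \textit{J. Differential Geom.}, 8:623--628, 1973.

\bibitem{De} J.~DeVito. Three new almost positively curved manifolds. arXiv:1504.00255, 2015.

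\bibitem{DW} J.~DeVito and J.~West. Almost positively curved generalized Eschenburg spaces. arXiv:2511.17751, 2025.

\bibitem{EK} J.-H.~Eschenburg and M.~Kerin. Almost positive curvature on the Gromoll--Meyer sphere. \textit{Proc. Amer. Math. Soc.}, 136:3263--3270, 2008.

\bibitem{GL} M.~Gao and Y.~Liu. Quasipositive and almost positive sectional curvature on finite quotients of Wallach spaces. arXiv:2611.12029, 2026.

\bibitem{GM} D.~Gromoll and W.~Meyer. An exotic sphere with nonnegative sectional curvature. \textit{Ann. of Math.}, 100:401--406, 1974.

\bibitem{On} B.~O'Neill. The fundamental equations of a submersion. \textit{Michigan Math. J.}, 13:459--469, 1966.

\bibitem{PW} P.~Petersen and F.~Wilhelm. Examples of Riemannian manifolds with positive curvature almost everywhere. \textit{Geom. Topol.}, 3:331--367, 1999.

\bibitem{Ta1} K.~Tapp. Quasi-positive curvature on homogeneous bundles. \textit{J. Differential Geom.}, 65:273--287, 2003.

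\bibitem{Ta2} K.~Tapp. Flats in Riemannian submersions from Lie groups. arXiv:math/0703389, 2007.

\bibitem{Wi} B.~Wilking. Manifolds with positive sectional curvature almost everywhere. \textit{Invent. Math.}, 148:117--141, 2002.

\end{thebibliography}

\end{document}
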